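\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Tm}{\mathbb{T}}
\newcommand{\Xm}{\mathbb{X}}
\newcommand{\Hm}{\mathbb{H}}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\Em}{\mathbb{E}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Span}{span}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
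\newtheorem{example}[theo]{Example}
\newtheorem{rmk}[theo]{Remark}
\newtheorem*{assS}{Assumption S}
\newtheorem*{assP}{Assumption P}
\numberwithin{equation}{section}

\title{Sharp regularity of the stationary density\\ for systems with random switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Markov process which follows one of finitely many smooth flows on a compact set and changes flow at random times. We prove that its stationary density is $C^k$ once the jump rates exceed a constant multiple of $k+1$, provided that every orbit of the averaged flow meets a point satisfying the weak H\"ormander condition. This proves a conjecture of Bena\"im and Tough. When the vector fields are bracket generating in pairs, we give an explicit sufficient rate in terms of Lyapunov exponents. This rate is the exact threshold whenever it is attained at an accessible sink, and linear growth in $k$ is necessary unless the density is smooth at every rate. The lower bounds come from continuing the stationary distribution to complex jump rates.
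\end{abstract}

\section{Introduction}

A piecewise-deterministic Markov process (PDMP) can be built from finitely many vector fields by following one of them and switching at the jump times of a Markov chain. If the Lie brackets of the fields span at an accessible point, the process has a unique stationary distribution, which has a density \cite{BH,BLMZ}. This density need not be smooth, because a long wait in a contracting flow piles up mass. Our aim is to determine how fast the switching must be for the density to be $C^k$.

Dimension one was treated by Bakhtin, Hurth and Mattingly \cite{BHM}, and two classes of two-dimensional systems by Bakhtin, Hurth, Lawley and Mattingly \cite{BHLM1,BHLM2}. In general dimension, Bena\"im and Tough \cite[Theorem 2.8]{BT1} proved that the density is $C^k$ for all sufficiently large rates if the fields and their \emph{first} brackets span on the attractor of the averaged flow. They conjectured that brackets of any order suffice \cite[Conjecture 2.9]{BT1}. In \cite{BT2} they gave a shorter proof, still with first brackets, and obtained explicit rates for two transverse fields on the two-dimensional torus. Bena\"im and Bichard \cite{BB} then found an explicit sufficient rate for two affine fields in $\Rm^d$ with the same stable linear part. That is the only case we know of in which higher brackets have been handled.

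Our setting is as follows. Let $\Xm$ be $\Rm^d$ or the flat torus $\Tm^d$, and let $E=\{1,\ldots,n\}$ with $n\geq2$. Let $v^i$, $i\in E$, be $C^\infty$ vector fields on $\Xm$ with flows $\varphi^i_t$, and let $M\subseteq\Xm$ be a non-empty compact set with $\varphi^i_t(M)\subseteq M$ for all $i$ and all $t\geq0$. Only a neighbourhood of $M$ matters, so we take the fields to be compactly supported. Write $\calQ$ for the set of irreducible rate matrices on $E$. For $Q\in\calQ$ put $q_i:=-Q_{ii}$, and let $\varpi_Q$ be the stationary law of the chain $(I_t)$ with rate matrix $Q$. Then PDMP($Q$) is the process $(X_t,I_t)$ on $M\times E$ defined by
\[
\dot X_t=v^{I_t}(X_t).
\]
Let $C^k_M$ be the space of $C^k$ functions on $\Xm\times E$ which vanish off $M\times E$. Their restrictions belong to the space $C^k_0(\mathrm{int}(M)\times E)$ of \cite{BT1}. We say that a measure \emph{is $C^k$} if it has a density in $C^k_M$.

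Informally, our results are these.
\begin{enumerate}
\item Theorem \ref{theo:criterion} gives a criterion for $C^k$ regularity at arbitrary rates. For $k=0$ and controllable systems on the torus it is also necessary.
\item Theorem \ref{theo:fast} proves the conjecture of \cite{BT1}, under a weaker hypothesis and with a rate linear in $k$.
\item Theorem \ref{theo:explicit} gives an explicit rate when the fields are bracket generating in pairs. For two fields this is just the weak H\"ormander condition on $M$.
\item Theorem \ref{theo:sharp} shows that the explicit rate cannot be lowered when it is attained at an accessible sink. It also shows that, for such pairwise bracket generating systems, linear growth in $k$ can be improved only if the density is smooth at every rate.
\end{enumerate}

\subsection*{Structure of the Paper}
Section \ref{section:results} contains the statements and some examples. Section \ref{section:overview} describes the method and proves the propositions common to all the proofs. The four theorems are proved, in order, in Sections \ref{section:criterion}--\ref{section:sharp}.

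\section{Statement of Results}\label{section:results}

Let $H$ be the open set of points at which the \emph{weak H\"ormander condition} holds, that is, at which the $v^i$ and their iterated Lie brackets span $\Rm^d$. A point is \emph{reachable} from $x$ if it is the image of $x$ under a finite composition of maps $\varphi^i_t$ with $t\geq0$. It is \emph{accessible} if each of its neighbourhoods contains a point reachable from $x$, for every $x\in M$. The standing assumption of \cite{BT1} is the following; we impose it only where we say so.

\begin{assS}
Some point of $H\cap M$ is accessible.
\end{assS}

Under Assumption S, PDMP($Q$) has a unique stationary distribution $\pi^Q$ \cite[Theorem 4.5]{BLMZ}. By irreducibility, $\pi^Q(O\times\{i\})>0$ for every $i$ and every open set $O$ containing an accessible point.

Our criterion is expressed in reversed time. Under $\hat\Pm_j$, let $\hat I$ be the chain started from $j$ with rates $\hat Q_{ij}:=\varpi_Q(j)Q_{ji}/\varpi_Q(i)$. Let $\psi_t$ be the flow of $\dot y=-v^{\hat I_t}(y)$, and set
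\begin{align*}
R_t(y)&:=\Span\{D\psi_s(y)^{-1}v^{\hat I_s}(\psi_s(y)):0\leq s<t\},\\
\calD_t(y)&:=\{\psi_t(y)\in M,\ R_t(y)\neq\Rm^d\},\\
a_k(t)&:=\sup_{(y,j)\in M\times E}\hat\Em_j\big[\det D\psi_t(y)\,\|D\psi_t(y)\|^k\,;\,\calD_t(y)\big].
\end{align*}
On $\calD_t(y)$, varying the holding times fails to move $\psi_t(y)$ in all directions. If $\calD_{t+s}(y)$ occurs, then the corresponding events occur on both $[0,t]$ and $[t,t+s]$. So $a_k$ is submultiplicative by the Markov property, and
\[
\Gamma_k(Q):=\lim_{t\to\infty}t^{-1}\log a_k(t)=\inf_{t>0}t^{-1}\log a_k(t)\in[-\infty,\infty).
\]

\begin{theo}\label{theo:criterion}
Let $Q\in\calQ$, and suppose that from every point of $M$ some point of $H$ is reachable.
\begin{enumerate}
\item If $\Gamma_k(Q)<0$, then every stationary distribution of PDMP($Q$) is $C^k$.
\item Suppose that $M=H=\Tm^d$ and that every point is accessible. Then $\pi^Q$ has a bounded density if and only if it has a continuous density, if and only if $\Gamma_0(Q)<0$.
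\end{enumerate}
\end{theo}

We turn to fast switching. Let $\bar\varphi^Q$ be the flow of the averaged field $\sum_i\varpi_Q(i)v^i$, under which $M$ is forward invariant, and define
\[
\calQ_1:=\{Q\in\calQ:\text{for every $x\in M$ there is $t\geq0$ with }\bar\varphi^Q_t(x)\in H\}.
\]

\begin{theo}\label{theo:fast}
There is a locally bounded function $\Lambda:\calQ_1\to(0,\infty)$ with the following property. If $Q\in\calQ_1$, $k\geq0$ and
\[
\lambda\geq(k+1)\Lambda(Q),
\]
then every stationary distribution of PDMP($\lambda Q$) is $C^k$.
\end{theo}

The set $K^Q:=\bigcap_{t\geq0}\bar\varphi^Q_t(M)$ attracts $M$, and $H$ is open. Hence $K^Q\subseteq H$ implies $Q\in\calQ_1$, and Theorem \ref{theo:fast} contains \cite[Conjecture 2.9]{BT1}.

\begin{rmk}
If the fields are real analytic near $M$, the dimension of the span of the brackets is constant along each flow \cite{Nagano}. Assumption S then gives $M\subseteq H$, so that $\calQ_1=\calQ$. Thus for analytic fields no hypothesis beyond Assumption S is needed. Example \ref{ex:trap} shows that this is false for smooth fields.
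\end{rmk}

The rate can be made explicit under the following assumption.

\begin{assP}
Whenever $i\neq j$ and $Q_{ij}>0$, the Lie algebra generated by $v^i$ and $v^j$ spans $\Rm^d$ at every point of $M$.
\end{assP}

For $n=2$ this says that $M\subseteq H$. For any $n$ it holds for generic vector fields, by a theorem of Lobry \cite{Lobry}. Given an ergodic invariant probability measure $\nu$ of $\varphi^i$ on $M$, with Lyapunov exponents $\chi_1\leq\dots\leq\chi_d$, put
\[
\beta(\nu):=-(\chi_1+\dots+\chi_d),\qquad \alpha(\nu):=-\chi_1.
\]
Taking the supremum over all such $\nu$, define
\[
\gamma^i_k:=\sup_\nu\big(\beta(\nu)+k\alpha(\nu)\big),\qquad \Lambda^*_k(Q):=\max_{i\in E}\frac{\gamma^i_k}{q_i}.
\]
Up to sign, $\gamma^i_k$ is the $k$-expansion volume rate of \cite{BT2}.

\begin{theo}\label{theo:explicit}
Let $Q\in\calQ$ satisfy Assumption P. If $q_i>\gamma^i_k$ for all $i\in E$, then every stationary distribution of PDMP($Q$) is $C^k$.
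\end{theo}

In particular, if no flow has a negative Lyapunov exponent on $M$, the density is $C^\infty$ at all rates. This extends the theorem of \cite{BHLM1} to every dimension, with brackets in place of transversality.

For the converse, assume S and define the true threshold
\[
\Lambda_k(Q):=\inf\{\Lambda>0:\pi^{\lambda Q}\text{ is $C^k$ for all }\lambda>\Lambda\}.
\]
A \emph{sink} of $v^i$ is an equilibrium in $M$ whose eigenvalues have negative real parts or, if $d\geq2$, a periodic orbit in $M$ whose $d-1$ transverse Floquet multipliers lie in the open unit disc. We identify a sink with its invariant probability measure, and call it accessible if it contains an accessible point.

\begin{theo}\label{theo:sharp}
Suppose that Assumptions S and P hold.
\begin{enumerate}
\item Suppose that $\Lambda_k^*(Q)=(\beta(\nu)+k\alpha(\nu))/q_i$ for an accessible sink $\nu$ of some $v^i$. Then for almost every $\lambda\in(0,\Lambda^*_k(Q))$ the density of $\pi^{\lambda Q}$ is not in $W^{k,\infty}$, and so is not $C^k$. In particular
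\[
\Lambda_k(Q)=\Lambda_k^*(Q).
\]
\item Either $\pi^{\lambda Q}$ is $C^\infty$ for every $\lambda>0$, or $\liminf_{k\to\infty}\Lambda_k(Q)/k>0$.
\end{enumerate}
\end{theo}

If each flow has a sink which attracts all of $M$, the hypothesis of the first part holds for every $k$ and $Q$. The sinks may lie in the interior of the support of $\pi^{\lambda Q}$.

\begin{example}
Let $v^1(x)=Ax$ and $v^2(x)=A(x-p)$, where $p,Ap,\ldots,A^{d-1}p$ span $\Rm^d$ and the eigenvalues of $A$ have negative real parts, the smallest of which is $-\alpha$. Take for $M$ a large invariant ellipsoid. The Lie algebra contains the constant fields $A^mp$, $m\geq1$, so Assumptions S and P hold. Theorem \ref{theo:explicit} recovers the theorem of \cite{BB}: the density is $C^k$ if
\[
\min(q_1,q_2)>-\mathrm{tr}A+k\alpha.
\]
Theorem \ref{theo:sharp} shows that this bound is optimal for every $A$, $p$ and $k$. In the example of Malrieu \cite[Open Question 4]{Malrieu}, where $A$ has eigenvalues $-1\pm\sqrt{-1}$, the threshold is $k+2$.
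\end{example}

\begin{example}\label{ex:trap}
Assumption S alone does not give regularity for fast switching. Take $M=[-1,1]\times[0,1]$, $Q_{12}=Q_{21}=1$ and
\[
v^1(x)=(-1-x_1,\,h(x_1)-x_2),\qquad v^2(x)=(1-x_1,\,h(x_1)-x_2),
\]
where $h$ is smooth with values in $[0,1]$, $h=0$ on $[-1,\frac12]$ and $h'(1)>0$. The sink $(1,h(1))$ of $v^2$ is accessible and lies in $H$.

By averaging, the following has probability at least $\frac12$ for all large $\lambda$: started from $|x_1|\leq\frac14$, the first coordinate stays in $[-\frac12,\frac12]$ for one unit of time and ends in $[-\frac14,\frac14]$. On this event $x_2$ is divided by $e$. Hence $\pi^{\lambda Q}(x_2\leq e^{-m})\geq c_\lambda2^{-m}$ for all $m$, with $c_\lambda>0$. So the density is unbounded for all large $\lambda$.
\end{example}

\begin{example}\label{ex:saddle}
The sink in Theorem \ref{theo:sharp} cannot be replaced by an arbitrary invariant measure. On $M=\Tm^2$ take $v^1=(\sin2\pi x_2,\sin2\pi x_1)$ and $v^2=(1,\sqrt2)$. These fields are analytic and not everywhere parallel, and the orbits of $v^2$ are dense, so Assumptions S and P hold. The saddle of $v^1$ gives $\gamma^1_k\geq2\pi k$. But both fields are divergence free, so the density is constant in $x$ at all rates.
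\end{example}

We do not determine $\Lambda_k$ when $\Lambda_k^*$ is not attained at an accessible sink. Nor do we know whether the exceptional null set in Theorem \ref{theo:sharp} can be non-empty.

\section{Overview of the Proofs}\label{section:overview}

Following \cite{BT2}, we split a transition kernel into a smoothing part and a remainder which contracts $C^k_M$. The earlier proofs select switching times which give a submersion from all starting points at once. We instead fix a point and show that \emph{almost all} switching times give a submersion, once the sequence of states is rich enough. This is where brackets of any order can be used. Uniformity in the point is recovered afterwards by semicontinuity. The argument also works for complex rates, which lets us use potential theory for the lower bounds.

A \emph{path} is a pair $\omega=(\underline i,\underline t)$, where $\underline i=(i_1,\ldots,i_N)$ is a sequence of states with consecutive entries distinct and $\underline t\in(0,\infty)^N$. The set $\Omega$ of paths is a countable disjoint union of open orthants, with Lebesgue measure $d\omega$. Let $\Omega_T$ be the set of paths with $T<\sum_lt_l<T+1$. Define
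\[
\Phi_\omega:=\varphi^{i_N}_{t_N}\circ\dots\circ\varphi^{i_1}_{t_1},\qquad \Psi_\omega:=\Phi_\omega^{-1},\qquad W_\lambda(\omega):=\prod_{l<N}\lambda Q_{i_li_{l+1}}\prod_{l\leq N}e^{-\lambda q_{i_l}t_l},
\]
for $\lambda$ in $\Hm:=\{\re\lambda>0\}$.

Call $(x,\omega)$ \emph{regular} if $\underline t\mapsto\Phi_\omega(x)$ is a submersion at $\omega$, and \emph{singular} otherwise. The regular pairs form an open set $\calN$. If $y=\Phi_\omega(x)$, then $\partial_{\underline t}\Phi_\omega(x)=-D\Phi_\omega(x)\,\partial_{\underline t}\Psi_\omega(y)$. So $(x,\omega)$ is regular exactly when $R_t(y)=\Rm^d$ for the reversed path, where $t=\sum_lt_l$.

Let $\calM$ be the Banach space of complex measures on $M\times E$, on which kernels act from the right. The kernel \emph{with weight} $w(x,\omega)$ is
\[
(x,i)\mapsto\int_{\{i_1=i\}}w(x,\omega)\,\delta_{(\Phi_\omega(x),i_N)}\,d\omega .
\]
Let $\calK^T_\lambda$ be the kernel with weight $W_\lambda\Ind_{\Omega_T}$. Since $\int_{\Omega_T}|W_\lambda|\,d\omega$ is locally bounded in $\lambda$, this is a holomorphic family of bounded operators on $\calM$. For $\lambda>0$ it is the semigroup of PDMP($\lambda Q$) integrated over $[T,T+1]$, so it fixes every stationary distribution.

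We use two standard facts.

\begin{lem}\label{lem:smooth}
A kernel with weight $w\in C_c^\infty(\calN)$ has a density $\sigma((x,i),(y,j))$ which is smooth in $(x,y)$. It is therefore compact on $\calM$, and maps $\calM$ boundedly into every $C^k_M$. If $w\geq0$, then $\sigma((x,i_1),(\Phi_\omega(x),i_N))>0$ whenever $w(x,\omega)>0$.
\end{lem}

This follows by taking a partition of unity and locally replacing $d$ of the times by the variable $y=\Phi_\omega(x)$; see \cite[Lemma 3.8]{BT1} or \cite[Proposition 3.2]{BT2}.

\begin{lem}\label{lem:zero}
At almost every zero of a smooth function $f$ on an open subset of $\Rm^N$, all partial derivatives of $f$ vanish.
\end{lem}

Indeed, $\{f=0,\nabla f\neq0\}$ is a hypersurface, and the same applies to each derivative of $f$.

The contribution of singular paths is measured, forwards and backwards, by
\begin{align*}
e(T)&:=\sup_{(x,i)\in M\times E}\int_{\Omega_T\cap\{i_1=i\}}|W_\lambda|\,\Ind_{\calN^c}(x,\omega)\,d\omega,\\
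e_k(T)&:=\sup_{(y,j)\in M\times E}\int_{\Omega_T\cap\{i_N=j\}}|W_\lambda|\det D\Psi_\omega(y)\,\|D\Psi_\omega(y)\|^k\,\Ind_M(\Psi_\omega(y))\,\Ind_{\calN^c}(\Psi_\omega(y),\omega)\,d\omega .
\end{align*}

\begin{prop}\label{prop:split}
Let $\lambda\in\Hm$. If $e(T)<1$ and $e_k(T)<1$, then every $\mu\in\calM$ with $\mu\calK^T_\lambda=\mu$ is $C^k$.
\end{prop}

The next two propositions show that singular paths are rare. Say that the chain \emph{$r$-covers} an interval $[s,s+\eps)$ if it visits every state in each of its $r$ equal subintervals.

\begin{prop}\label{prop:window}
For each compact $F\subseteq H$ there are $r\geq1$ and $\eps_0>0$, not depending on the rates, with the following property. For all $y$, all $s\geq0$ and all $\eps\in(0,\eps_0]$, almost surely on the event
\[
\{\psi_s(y)\in F,\ R_s(y)\neq\Rm^d,\ \hat I\text{ $r$-covers }[s,s+\eps)\}
\]
we have $\dim R_{s+\eps}(y)>\dim R_s(y)$.
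\end{prop}

Apply this to a compact neighbourhood of $F$ and to $d$ consecutive short intervals, which are all $r$-covered with positive probability. We obtain the following.

\begin{cor}\label{cor:positive}
If $F\subseteq H$ is compact and $t>0$, then $\inf_{y\in F,\,j\in E}\hat\Pm_j(R_t(y)=\Rm^d)>0$.
\end{cor}

Replacing $v^i$ by $-v^i$ and $Q$ by $\hat Q$ gives the same statements for the forward process.

\begin{prop}\label{prop:pair}
Suppose that Assumption P holds, that $N\geq d+1$, and that $Q_{i_li_{l+1}}>0$ for all $l<N$. For each $x\in M$, the pair $(x,\omega)$ is regular for almost every $\underline t$. For each $y\in M$, the pair $(\Psi_\omega(y),\omega)$ is regular for almost every $\underline t$ such that $\Psi_\omega(y)\in M$.
\end{prop}

The proof is an almost-everywhere version of Krener's accessibility argument \cite{Krener}. For affine pairs, the sufficiency of $d$ switches was proved by direct computation in \cite{BB}.

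\subsection{Proof of Proposition \ref{prop:split}}

Let $\calN_T:=\calN\cap(\Xm\times\Omega_T)$, and choose $\theta_m\in C_c^\infty(\calN_T;[0,1])$ increasing to $\Ind_{\calN_T}$. Replace $\Ind_{\calN^c}$ by $1-\theta_m$ in the integrals defining $e(T)$ and $e_k(T)$. By Fatou's lemma the resulting functions on $M\times E$ are upper semicontinuous, and they decrease to the original integrals as $m\to\infty$.

Take $\kappa<1$ larger than both $e(T)$ and $e_k(T)$. The sets on which these functions are at least $\kappa$ are compact and nested, with empty intersection. So for some $\theta=\theta_m$ both functions are everywhere less than $\kappa$.

Write $\calK^T_\lambda=\calS+\Delta$, with weights $\theta W_\lambda$ and $(1-\theta)W_\lambda\Ind_{\Omega_T}$. Then $\Delta$ has norm at most $\kappa$ on $\calM$, so $\mu=\mu\calS+\mu\Delta$ gives
\begin{equation}\label{eq:series}
\mu=\sum_{m\geq0}\mu\calS\Delta^m.
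\end{equation}
By Lemma \ref{lem:smooth}, $\mu\calS\in C^k_M$. It remains to show that $\Delta$ contracts $C^k_M$.

For $\rho\in C^k_M$, the measure $\rho\Delta$ has density
\[
(\rho\Delta)(y,j)=\int_{\Omega_T\cap\{i_N=j\}}\big(1-\theta(\Psi_\omega(y),\omega)\big)W_\lambda\det D\Psi_\omega(y)\,\rho(\Psi_\omega(y),i_1)\,d\omega,
\]
which vanishes for $y\notin M$. By Gronwall's inequality, each derivative of $\Psi_\omega$ in $y$ is bounded uniformly over $\Omega_T$, so we may differentiate $k$ times. The only term containing $k$ derivatives of $\rho$ is the one in which $D^k\rho(\Psi_\omega(y),i_1)$ is composed with $D\Psi_\omega(y)$ in each argument. It vanishes unless $\Psi_\omega(y)\in M$. With the operator norm on multilinear forms, this gives
\[
\|D^k(\rho\Delta)\|_\infty\leq\kappa\|D^k\rho\|_\infty+C\|\rho\|_{C^{k-1}},
\]
where the last term is absent if $k=0$.

For $k\geq1$ and every $\eta>0$ we have the interpolation inequality $\|\rho\|_{C^{k-1}}\leq\eta\|D^k\rho\|_\infty+C_\eta\|\rho\|_{L^1}$. Hence, for $\kappa'\in(\kappa,1)$ and some $C'>0$,
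\[
\|D^k(\rho\Delta)\|_\infty\leq\kappa'\|D^k\rho\|_\infty+C'\|\rho\|_{L^1},\qquad\|\rho\Delta\|_{L^1}\leq\kappa\|\rho\|_{L^1}.
\]
So $\Delta$ has norm at most $\kappa'$ for the equivalent norm $\|D^k\rho\|_\infty+\frac{C'}{\kappa'-\kappa}\|\rho\|_{L^1}$. Therefore \eqref{eq:series} converges in $C^k_M$.\qed

\subsection{Proof of Proposition \ref{prop:window}}

By compactness there are $r$ and $c>0$ such that, for every $z\in F$ and every unit vector $p$, some bracket
\[
V=[v^{j_1},[v^{j_2},\ldots[v^{j_m},v^{j_{m+1}}]\ldots]],\qquad 0\leq m<r,
\]
satisfies $|\langle p,V(z)\rangle|\geq c$.

Condition on the chain up to time $s$. Put $z=\psi_s(y)$ and take a unit vector $p$ orthogonal to $D\psi_s(y)R_s(y)$. By the Markov property, it suffices to show that for fixed $z$ and $p$ the event
\[
\{\hat I\text{ $r$-covers }[0,\eps),\ p\perp R_\eps(z)\}
\]
is null.

Let $V$ be as above, and let $(i_1,\ldots,i_N)$ be the sequence of states visited in $[0,\eps)$. On this event there are indices $l_1\leq\dots\leq l_m<l$ with $i_{l_a}=j_a$ and $i_l=j_{m+1}$. The last inequality is strict because $V\neq0$ forces $j_m\neq j_{m+1}$. Fix such a sequence of states. Given it, the holding times $(t_1,\ldots,t_{N-1})$ have a density on the simplex $\{\sum t_a<\eps\}$.

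Let $P^i_t$ denote the pull-back of vector fields by $\varphi^i_{-t}$, so that $\partial_tP^i_tY=-P^i_t[v^i,Y]$. The space $R_\eps(z)$ contains
\[
Y(\underline t):=\big(P^{i_1}_{t_1}\cdots P^{i_{l-1}}_{t_{l-1}}v^{i_l}\big)(z).
\]
Applying $\partial_{t_{l_1}}\cdots\partial_{t_{l_m}}$ inserts the operators $-[v^{j_1},\cdot\,],\ldots,-[v^{j_m},\cdot\,]$ into this product, in this order. They separate at most $m+1$ factors, each of which is the pull-back by a switched flow of duration at most $\eps$. As an operator from $C^{a+1}$ to $C^a$ vector fields, such a pull-back differs from the identity by $O(\eps)$, uniformly in the switching. Hence, on the whole simplex,
\[
\partial_{t_{l_1}}\cdots\partial_{t_{l_m}}Y(\underline t)=(-1)^mV(z)+O(\eps),
\]
with a constant depending only on $r$ and the vector fields.

For $\eps_0$ small enough, the function $\langle p,Y\rangle$ thus has a partial derivative, of order $m\geq0$, which vanishes nowhere. Its zero set is null by Lemma \ref{lem:zero}. There are countably many sequences of states, so the proof is complete.\qed

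\subsection{Proof of Proposition \ref{prop:pair}}

\begin{lem}\label{lem:lie}
Let $f$ be a smooth map from an open subset of $\Rm^m$ to $\Xm$, and let $A$ be a measurable subset of its domain. Suppose that the smooth vector fields $V$ and $V'$ satisfy $V(f),V'(f)\in\mathrm{range}(Df)$ almost everywhere on $A$. Then so does $[V,V']$.
\end{lem}

\begin{proof}
Split $A$ into finitely many parts, on each of which a fixed set of columns of $Df$ is a basis of its range. Work on the open set where these columns are independent. There we can choose smooth vector fields $b$ and $b'$ such that $Df\,b$ and $Df\,b'$ are the orthogonal projections of $V(f)$ and $V'(f)$ onto their span.

Almost everywhere on the given part, $Df\,b=V(f)$ and $Df\,b'=V'(f)$. By Lemma \ref{lem:zero}, these identities may be differentiated almost everywhere on it. Differentiating the first along $b'$ and the second along $b$ gives
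\[
D^2f(b',b)+Df\,(Db\,b')=(DV\,V')(f),\qquad D^2f(b,b')+Df\,(Db'\,b)=(DV'\,V)(f).
\]
Subtracting, we obtain $Df\,[b,b']=[V,V'](f)$.
\end{proof}

Let $f_m(t_1,\ldots,t_m)$ be the position after the first $m$ pieces of the path started from $x$, and let $r_m$ be the rank of $Df_m$. The range of $Df_m$ contains $v^{i_m}(f_m)$. Moreover $r_{m+1}\geq r_m$, with equality exactly when this range also contains $v^{i_{m+1}}(f_m)$.

Let $A$ be the set on which equality holds and $f_m\in M$. By Lemma \ref{lem:lie}, almost everywhere on $A$ the range contains all brackets of $v^{i_m}$ and $v^{i_{m+1}}$. Assumption P then gives $r_m=d$ almost everywhere on $A$. Hence $r_{m+1}\geq\min(r_m+1,d)$ almost everywhere on $\{f_m\in M\}$, and so $r_{d+1}=d$ almost everywhere.

For the second statement, apply the same argument to the reversed path started from $y$. If $\Psi_\omega(y)\in M$, then this whole trajectory lies in $M$.\qed

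\section{Proof of Theorem \ref{theo:criterion}}\label{section:criterion}

Throughout this section $\lambda=1$ and $\varpi=\varpi_Q$.

\subsection*{Part 1}
The product $\varpi(i_1)W_1(\omega)$ equals $\varpi(i_N)$ times the $\hat Q$-weight of the reversed path. Therefore $e_k(T)\leq C\int_T^{T+1}a_k(t)\,dt$, which tends to $0$ because $\Gamma_k(Q)<0$.

Let $p_T(x,i)$ be the probability that the path of the process started from $(x,i)$ is regular on $[0,T]$. This is non-decreasing in $T$ and lower semicontinuous in $x$. By irreducibility, any path can be approximated by paths of positive weight starting in state $i$: insert very short holding times. So the process enters the open set $H$ with positive probability.

The forward version of Corollary \ref{cor:positive} now gives $p_T(x,i)>0$ for large $T$. By compactness, $\inf p_T>0$ for large $T$, and then $e(T)\leq1-\inf p_T<1$. Proposition \ref{prop:split} applies.

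\subsection*{Part 2}
By Part 1, we need only show that a bounded density forces $\Gamma_0(Q)<0$. Write the density as $\varpi(j)u(y,j)$. Stationarity says that $u=\calL_tu$ almost everywhere, where
\[
\calL_tu(y,j):=\hat\Em_j\big[\det D\psi_t(y)\,u(\psi_t(y),\hat I_t)\big].
\]
Let $u_*(y,j)$ be the essential lower limit of $u(\cdot,j)$ at $y$. This is the largest lower semicontinuous function which is almost everywhere at most $u$, and it is bounded. By Fatou's lemma $\calL_1u_*$ is lower semicontinuous, and it is almost everywhere at most $u$. So $\calL_1u_*\leq u_*$ everywhere.

We claim that $u_*>0$. By Corollary \ref{cor:positive}, each $(y,j)$ is the endpoint of a regular pair $(x,\omega)$ with $\omega\in\Omega_0$ and $W_1(\omega)>0$. Let $\calS\leq\calK^0_1$ have weight $\theta W_1$, where $\theta$ is a cut-off at $(x,\omega)$. Then $\pi^Q\geq\pi^Q\calS$. By Lemma \ref{lem:smooth}, and since $\pi^Q$ has full support, $\pi^Q\calS$ has a continuous density which is positive at $(y,j)$. This proves the claim, and $\inf u_*>0$ follows by compactness.

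By Corollary \ref{cor:positive} again, the event $\{R_1(y)=\Rm^d\}$ contributes at least a positive constant to $\calL_1u_*(y,j)$. As $u_*$ is bounded, there is $\kappa<1$ such that
\[
\hat\Em_j\big[\det D\psi_1(y)\,u_*(\psi_1(y),\hat I_1)\,;\,\calD_1(y)\big]\leq\kappa\,u_*(y,j)\qquad\text{for all }(y,j).
\]
Iterating gives $a_0(m)\leq\kappa^m\sup u_*/\inf u_*$, so $\Gamma_0(Q)<0$.\qed

\section{Proof of Theorem \ref{theo:fast}}\label{section:fast}

Fix $Q\in\calQ_1$, and write $\varpi=\varpi_Q$ and $\bar\varphi=\bar\varphi^Q$. We shall find a constant $\Lambda$ which works for all $Q'$ in a neighbourhood of $Q$. Defining $\Lambda(Q)$ to be one plus the infimum of the constants which work for $Q$ then gives a locally bounded function.

By compactness of $M$ there are $T_0<\infty$, $\delta>0$ and a compact $F\subseteq H$ such that
\begin{equation}\label{eq:visit}
\text{for every $x\in M$ there is $t\in[0,T_0]$ with }\overline{B}(\bar\varphi_t(x),2\delta)\subseteq F.
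\end{equation}
Take $r$ and $\eps_0$ from Proposition \ref{prop:window}. Fix $\eps\leq\eps_0$ with $(d+1)\eps\leq1$ and $d\eps\max_i\|v^i\|_\infty\leq\delta$, and put $T:=T_0+1$. For $\eta>0$ define
\[
b_i(t):=\int_0^t\big(\Ind(\hat I_s=i)-\varpi(i)\big)\,ds,\qquad G:=\Big\{\max_i\sup_{t\leq T}|b_i(t)|\leq\eta\Big\}.
\]

\subsection*{Step 1: on $G$ the path is almost surely regular}
We have $\dot\psi_t=-\sum_i(\varpi(i)+\dot b_i(t))v^i(\psi_t)$. On $G$, integration by parts gives $\int_0^t\dot b_i(s)v^i(\psi_s)\,ds=O(\eta)$. By Gronwall's inequality,
\begin{equation}\label{eq:average}
|\psi_t(y)-\bar\varphi_{-t}(y)|\leq C\eta\qquad\text{for all $y$ and all $t\leq T$}.
\end{equation}
The same estimate holds forwards in time for rapid periodic switching with proportions $\varpi$. With \eqref{eq:visit}, this shows that a point of $H$ is reachable from every point of $M$, so Theorem \ref{theo:criterion} is available.

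Suppose that $G$ occurs and $\psi_T(y)\in M$. Then $x:=\psi_{T_0}(y)\in M$; take $t$ as in \eqref{eq:visit}. Applying \eqref{eq:average} at times $T_0-t$ and $T_0$ gives
\[
|\psi_{T_0-t}(y)-\bar\varphi_t(x)|\leq C'\eta.
\]
Fix $\eta$ so that $C'\eta\leq\delta$ and $2\eta<\eps r^{-1}\min_i\varpi(i)$. The first condition ensures that $\psi_s(y)\in F$ for $d$ consecutive multiples $s$ of $\eps$, all at most $T-\eps$. The second ensures that $\hat I$ $r$-covers every subinterval of $[0,T]$ of length $\eps$.

Proposition \ref{prop:window} holds almost surely at all multiples of $\eps$ simultaneously, so $R_T(y)=\Rm^d$ almost surely on this event. Thus, whatever the rates,
\begin{equation}\label{eq:null}
\hat\Pm_j(G\cap\calD_T(y))=0\qquad\text{for all }(y,j).
\end{equation}

\subsection*{Step 2: $G$ fails with exponentially small probability}
Let $\hat I$ have rate matrix $\lambda\hat Q'$, where $Q'$ is so close to $Q$ that $T\|\varpi_{Q'}-\varpi\|_\infty\leq\eta/2$. Fix $i$, put $f:=\Ind_{\{i\}}-\varpi_{Q'}(i)$, and solve $\hat Q'g=-f$. We may arrange that $\|g\|_\infty\leq C_0$, uniformly for $Q'$ near $Q$.

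If $|a|C_0\leq\frac12$ and $h:=1+ag$, then
\[
\frac{h(\hat I_t)}{h(\hat I_0)}\exp\Big(\lambda\int_0^t\frac{af}{h}(\hat I_s)\,ds\Big)
\]
is a martingale of mean one. For $t\leq T$ it is at least
\[
\tfrac13\exp\Big(\lambda a\int_0^tf(\hat I_s)\,ds-2\lambda a^2C_0T\Big).
\]
Fix $|a|>0$ so small that also $2|a|C_0T\leq\eta/4$. Doob's inequality, applied with both signs of $a$ and all $i$, gives
\[
\hat\Pm_j(G^c)\leq6ne^{-c\lambda},\qquad c:=|a|\eta/4.
\]

\subsection*{Step 3: conclusion}
Put $L:=\max_i\|Dv^i\|_\infty$, so that $\det D\psi_T\,\|D\psi_T\|^k\leq e^{(d+k)LT}$. By \eqref{eq:null} and Step 2, for the rate matrix $\lambda Q'$ we have
\[
a_k(T)\leq6n\exp\big((d+k)LT-c\lambda\big).
\]
This is less than $1$ when $\lambda\geq(k+1)(dLT+\log(6n)+1)/c$. Then $\Gamma_k(\lambda Q')<0$, and Theorem \ref{theo:criterion} completes the proof.\qed

\section{Proof of Theorem \ref{theo:explicit}}\label{section:explicit}

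Theorem \ref{theo:explicit} is the case $\lambda=1$ of the following proposition, whose complex form is needed in the next section.

\begin{prop}\label{prop:complex}
Suppose that Assumption P holds, that $\lambda\in\Hm$, and that $q_i\re\lambda>\gamma^i_k$ for all $i$. Then, for all large $T$, every $\mu\in\calM$ with $\mu\calK^T_\lambda=\mu$ is $C^k$.
\end{prop}

\begin{proof}
Set
\[
A_i(t):=\sup_{x\in M}\frac{\|D\varphi^i_t(x)^{-1}\|^k}{\det D\varphi^i_t(x)}.
\]
The logarithm of this quotient is continuous and subadditive along $\varphi^i$. Schreiber's theorem \cite[Theorem 1]{Schreiber} states that the uniform growth rate of such a function, for a semiflow on a compact metric space, is the supremum of its growth rates over ergodic measures. As in \cite{BT2}, this gives $t^{-1}\log A_i(t)\to\gamma^i_k$. Hence there are $c>0$ and $C<\infty$ such that
\[
e^{-q_it\re\lambda}\max(A_i(t),1)\leq Ce^{-ct}\qquad\text{for all $i$ and all $t\geq0$}.
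\]

By Proposition \ref{prop:pair}, only paths with $N\leq d$ contribute to $e(T)$ and $e_k(T)$. If $\Psi_\omega(y)\in M$, the chain rule gives
\[
\det D\Psi_\omega(y)\,\|D\Psi_\omega(y)\|^k\leq\prod_{l\leq N}A_{i_l}(t_l).
\]
Therefore $e(T)+e_k(T)\leq C_\lambda(T+1)^de^{-cT}$, and Proposition \ref{prop:split} applies for large $T$.
\end{proof}

\section{Proof of Theorem \ref{theo:sharp}}\label{section:sharp}

We continue $\pi^{\lambda Q}$ to complex $\lambda$ and measure its regularity by a limit of superharmonic functions. The two-constants theorem then shows that too much regularity at large rates would force too much at small rates. Using subharmonicity in a complex parameter to bound an exponent is in the spirit of Herman \cite{Herman}.

\subsection{Continuation to complex rates}

\begin{prop}\label{prop:continuation}
There are a closed discrete subset $Z$ of $\Hm$, disjoint from $(0,\infty)$, and a holomorphic map $\Hm\setminus Z\ni\lambda\mapsto\mu_\lambda\in\calM$ such that:
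\begin{enumerate}
\item for $\lambda>0$, $\mu_\lambda$ is a positive multiple of $\pi^{\lambda Q}$;
\item if $\re\lambda>\Lambda^*_k(Q)$, then $\mu_\lambda$ is $C^k$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\lambda\in\Hm$ define
\[
G_\lambda((x,i),\cdot):=\lambda\int_0^\infty e^{-\lambda q_it}\delta_{(\varphi^i_t(x),i)}\,dt,\qquad J((x,i),\cdot):=\sum_{j\neq i}Q_{ij}\delta_{(x,j)},\qquad K_\lambda:=G_\lambda J.
\]
These operators are holomorphic in $\lambda$. Moreover $K_\lambda$ preserves total mass, so it acts on the space $\calM_0$ of measures of mass zero.

The operator $K_\lambda^{d+1}$ is the kernel with integrable weight $\lambda W_\lambda\Ind_{\{N=d+1\}}$, followed by $J$. Multiply this weight by cut-offs $\theta_m\in C_c^\infty(\calN)$ increasing to $\Ind_\calN$. The resulting operators are compact by Lemma \ref{lem:smooth}. They converge in norm to $K_\lambda^{d+1}$, by Proposition \ref{prop:pair} and Dini's theorem on $M$. Thus $K_\lambda^{d+1}$ is compact, and $\mathrm{Id}-K_\lambda$ is Fredholm of index zero on $\calM_0$.

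For $\lambda>0$, $K_\lambda$ is the Markov kernel of the process observed at its jump times. If $\mu$ is an invariant probability measure for $K_\lambda$, then $\mu G_\lambda$ is a finite stationary measure for PDMP($\lambda Q$) by \cite[Proposition 3.1]{BT1}. It is therefore a multiple of $\pi^{\lambda Q}$. Since $\mu=(\mu G_\lambda)J$, there is at most one such $\mu$. The positive and negative parts of a real invariant measure are invariant. So every invariant element of $\calM$ is a multiple of this $\mu$, and $\mathrm{Id}-K_\lambda$ is injective, hence invertible, on $\calM_0$.

The analytic Fredholm theorem \cite[Appendix C]{DZ} states that a holomorphic family of Fredholm operators on a connected domain, invertible at one point, has a holomorphic inverse off a closed discrete set. Call this set $Z$. Fix a probability measure $\mu^0\in\calM$ and put
\[
\mu_\lambda:=\big(\mu^0+(\mu^0K_\lambda-\mu^0)(\mathrm{Id}-K_\lambda)^{-1}\big)G_\lambda .
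\]
The measure in parentheses is $K_\lambda$-invariant and has mass one, which proves the first claim.

For every $T$, the identity $\mu_\lambda\calK^T_\lambda=\mu_\lambda$ holds for $\lambda>0$, and hence on the connected set $\Hm\setminus Z$. The second claim follows from Proposition \ref{prop:complex}.
\end{proof}

Let $(N_m)$ be seminorms on $\calM$ with $N_m(\mu)\leq C\|\mu\|$, and let $s_m\to\infty$. Define
\begin{equation}\label{eq:U}
U(\lambda):=\liminf_{m\to\infty}\frac{-\log N_m(\mu_\lambda)}{s_m}\in[0,\infty],\qquad\lambda\in\Hm\setminus Z.
\end{equation}
For a closed set $A\subseteq\Hm$, let $h_A(\lambda)$ be the probability that planar Brownian motion started from $\lambda$ hits $A$ before leaving $\Hm$.

\begin{lem}\label{lem:two}
If $U\geq\gamma\geq0$ on $A\setminus Z$, then $U\geq\gamma h_A$ on $\Hm\setminus Z$.
\end{lem}

\begin{proof}
The functions $f_m(\lambda):=s_m^{-1}\log N_m(\mu_\lambda)$ are subharmonic, or identically $-\infty$, on $\Hm\setminus Z$. On each compact subset they are uniformly bounded above.

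Let $B$ be the Brownian motion, $\tau$ its hitting time of $A$, and $\sigma_l$ its exit time from the $l$th set of a compact exhaustion of $\Hm\setminus Z$. For large $l$ we have $f_m(\lambda)\leq\Em f_m(B_{\tau\wedge\sigma_l})$. By Fatou's lemma,
\[
U(\lambda)\geq\Em\,U(B_{\tau\wedge\sigma_l})\geq\gamma\,\Pm(\tau\leq\sigma_l).
\]
Almost surely $B$ avoids the countable set $Z$, so the last probability tends to $h_A(\lambda)$.
\end{proof}

\subsection{Part 1}

Write $\alpha=\alpha(\nu)>0$, $\beta=\beta(\nu)>0$ and $\Lambda=\Lambda^*_k(Q)=(\beta+k\alpha)/q_i$. Let $a$ be an accessible point of the sink. Put $s_m:=ms_1$, where $s_1$ is the period of the sink, or $s_1=1$ for an equilibrium.

\begin{lem}\label{lem:thin}
After permuting the coordinates, there are an open cube $O\ni a$ and an open ball $V_0\ni a$ such that the sets $V_m:=\varphi^i_{s_m}(V_0)$ lie in $O$ and have volume at most $Ce^{-\beta s_m}$. Moreover, for every $\eps>0$, each line parallel to the first axis meets $V_m$ in a set of length at most $C_\eps e^{-(\alpha-\eps)s_m}$.
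\end{lem}

\begin{proof}
Orbits starting near $a$ converge to the sink exponentially fast, with an asymptotic phase in the periodic case. So the $V_m$ stay in any prescribed neighbourhood of $a$ if $V_0$ is small, and the volume bound follows from Liouville's formula.

Let $F$ be $\varphi^i_1$ for an equilibrium, and the return map to a transversal through $a$ for a periodic orbit. The eigenvalues of $DF(a)$ lie in the open unit disc, and their smallest modulus is $\varrho:=e^{-\alpha s_1}$. Choose $N$ so large that $|F^m(x)-a|^{N+1}\leq C\varrho^m$ for $x$ near $a$.

The map $f\mapsto f\circ F$ acts linearly on the $N$-jets at $a$ of functions vanishing at $a$. Taking linear parts intertwines this action with the transpose of $DF(a)$. So its spectral subspace for the eigenvalues of modulus $\varrho$ contains a jet with non-zero linear part. Represent a basis of this subspace by polynomials $\ell=(\ell_1,\ldots,\ell_p)$ with $D\ell_1(a)\neq0$. Then
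\[
\ell\circ F=B\ell+O(|x-a|^{N+1})
\]
for a matrix $B$ of spectral radius $\varrho$. Iterating gives $|\ell(F^m(x))|\leq C_\eps e^{-(\alpha-\eps)s_m}$.

In the periodic case, extend $\ell_1$ to be constant along flow lines in a flow box at $a$. If $x\in V_0$ projects to $x'$ on the transversal, then $\varphi^i_{s_m}(x)$ projects to $F^m(x')$. Thus in both cases $|\ell_1|\leq C_\eps e^{-(\alpha-\eps)s_m}$ on $V_m$. After permuting the coordinates, $|\partial_1\ell_1|$ is bounded below on a small cube $O$, and the length bound follows.
\end{proof}

Fix $\eps\in(0,\alpha/2)$. Let $\zeta\geq0$ be a smooth cut-off supported in a chart and equal to $1$ on $O$. Let $\phi$ be a Schwartz function whose Fourier transform equals $1$ near $0$. Put
\[
r_m:=e^{-(\alpha-2\eps)s_m},\qquad\phi_m:=r_m^{-d}\phi(\cdot/r_m),\qquad N_m(\mu):=|\mu'-\phi_m*\mu'|(V_m),
\]
where $\mu':=\zeta\,\mu(\cdot\times\{i\})$. Define $U$ by \eqref{eq:U}. We bound $U$ from both sides.

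First, suppose that $\mu_\lambda$ has a density in $W^{k,\infty}$. All moments of $\phi$ of positive order vanish, so by Taylor's formula the density of $\mu_\lambda'-\phi_m*\mu_\lambda'$ is $O(r_m^k)$. Together with the volume bound, this gives
\begin{equation}\label{eq:lower}
U(\lambda)\geq\beta+k(\alpha-2\eps).
\end{equation}

Second, let $\lambda>0$. Considering trajectories which do not jump, we have
\[
\mu_\lambda(V_m\times\{i\})\geq e^{-\lambda q_is_m}\mu_\lambda(V_0\times\{i\}),
\]
and the last factor is positive because $a$ is accessible. On the other hand, the length bound and Fubini's theorem give
\[
\sup_x\int_{V_m}|\phi_m(y-x)|\,dy\leq Cr_m^{-1}e^{-(\alpha-\eps)s_m}=Ce^{-\eps s_m}.
\]
Thus $N_m(\mu_\lambda)\geq ce^{-\lambda q_is_m}-Ce^{-\eps s_m}$, with constants depending on $\lambda$ and $\eps$. Consequently
\begin{equation}\label{eq:upper}
U(\lambda)\leq\lambda q_i=\frac{\beta+k\alpha}{\Lambda}\,\lambda\qquad\text{for }0<\lambda<\eps/q_i.
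\end{equation}

Now consider the set of $\lambda\in(0,\Lambda)$ for which $\mu_\lambda$ has a density in $W^{k,\infty}$. It is an $F_\sigma$, since closed balls of $W^{k,\infty}$ are closed under convergence in total variation. Suppose for a contradiction that it is not null. Then it contains a compact set $A$ of positive length.

For $\Lambda'>\Lambda$, put $A':=A\cup\{\re\lambda=\Lambda'\}$. By Proposition \ref{prop:continuation}, the bound \eqref{eq:lower} holds on $A'\setminus Z$.

Let $g(\lambda)$ be the probability that Brownian motion hits $A$ before leaving the strip $\{0<\re\lambda<\Lambda\}$. Since $A$ is not polar, $g$ is positive and harmonic on the strip minus $A$. Harnack's inequality, in a disc tangent to the imaginary axis at $0$, gives $g(\lambda)\geq c\lambda$ for small $\lambda>0$.

Brownian motion from such a $\lambda$ reaches the line $\{\re\lambda=\Lambda'\}$ before the imaginary axis with probability $\lambda/\Lambda'$. It may instead hit $A$ and then reach the imaginary axis without ever meeting that line. This has probability at least $g(\lambda)(1-\max A/\Lambda)$. So for small $\lambda>0$,
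\[
h_{A'}(\lambda)\geq\lambda\Big(\frac1{\Lambda'}+c_A\Big),
\]
where $c_A>0$ depends on neither $\Lambda'$ nor $\eps$. Lemma \ref{lem:two} and \eqref{eq:upper} now give
\[
\big(\beta+k(\alpha-2\eps)\big)\Big(\frac1{\Lambda'}+c_A\Big)\leq\frac{\beta+k\alpha}{\Lambda}.
\]
Letting $\Lambda'\downarrow\Lambda$ and $\eps\downarrow0$ yields $c_A\leq0$, a contradiction. The set is therefore null. With Theorem \ref{theo:explicit}, this also gives $\Lambda_k(Q)=\Lambda_k^*(Q)$.

\subsection{Part 2}

Suppose that $\pi^{\lambda_0Q}$ is not $C^\infty$ for some $\lambda_0>0$. Then its Fourier transform is not rapidly decreasing. So there are $j\in E$, $b>0$ and frequencies $\xi_m$ with $|\xi_m|\to\infty$ such that the seminorms
\[
N_m(\mu):=\Big|\int e^{\sqrt{-1}\langle\xi_m,x\rangle}\mu(dx\times\{j\})\Big|
\]
satisfy $N_m(\mu_{\lambda_0})\geq|\xi_m|^{-b}$. Define $U$ by \eqref{eq:U} with $s_m:=\log|\xi_m|$. Then $U(\lambda_0)\leq b$, whereas $U(\lambda)\geq k$ whenever $\mu_\lambda$ is $C^k$.

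Let $k>b$ and $\Lambda>\Lambda_k(Q)$. Then $U\geq k$ on $[\Lambda,\infty)$, so $\Lambda>\lambda_0$. The map $\lambda\mapsto\arcsin(\lambda/\Lambda)$ sends $\Hm\setminus[\Lambda,\infty)$ conformally onto a vertical strip, which shows that
\[
h_{[\Lambda,\infty)}(\lambda_0)=\frac{\arcsin(\lambda_0/\Lambda)}{\arcsin1}\geq\frac{\lambda_0}{2\Lambda}.
\]
Lemma \ref{lem:two} gives $b\geq k\lambda_0/(2\Lambda)$. Hence $\Lambda_k(Q)\geq k\lambda_0/(2b)$ for all $k>b$.\qed

\end{document}
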